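\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\g{\mathfrak g}
\newcommand\fl{\mathfrak l}
\newcommand\fv{\mathfrak v}
\newcommand\fa{\mathfrak a}
\newcommand\cO{\mathcal O}
\newcommand\cD{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\cE{\mathcal E}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}

\title{Invariant non-formal quantization and star-exponential\\ of closed coadjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

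\begin{abstract}
We prove that every closed coadjoint orbit of a connected real semisimple Lie group admits a strict $C^*$-algebraic quantization which is exactly equivariant under the whole group. No regularity, positivity or integrality is assumed. The quantized functions generate the compact operators on an irreducible representation given by the orbit method, their products have complete asymptotic expansions, and the representation is the star-exponential of the moment map. The main tool is an operator version of the Hilbert--Mumford criterion, which replaces averaging over the noncompact stabilizer. On integral orbits with an invariant real polarization, in particular on all hyperbolic orbits, we also obtain an invariant non-formal star-product which makes $L^2$ of the orbit a Hilbert algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

In the approach to quantum mechanics of \cite{BFFLS}, observables remain functions on a phase space and only their product is changed, into a star-product $\star_\theta$. When $\theta$ is a formal variable, existence and classification are settled \cite{Fed,Kon}, and invariant star-products are known on all semisimple coadjoint orbits \cite{AL}. When $\theta$ is a number and observables must be bounded operators, the known invariant constructions are tied to particular groups, such as $\R^d$ \cite{R93} or K\"ahlerian Lie groups \cite{BG}. Rieffel asked how far a group of symmetries can be preserved in this setting \cite[Question 15 and the comments after Definition 23]{R98}.

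Coadjoint orbits are the basic test. One of the original aims of the theory is to recover the unitary representation attached to an orbit as the star-exponential of its moment map. This was carried out for exponential groups \cite{AC}, for compact groups and holomorphic discrete series \cite{ACG}, and for principal series \cite{Cah}. In the last case the product is only covariant: the moment maps have the right commutators, but the geometric action of the group does not preserve the product. Looking for a product closer to the geometry, Bieliavsky, de Goursac, Maeda and Spinnler \cite{BGMS} replaced the one-sheeted hyperboloid of $SL_2(\R)$ by its curvature contraction. Their product is invariant under the contracted group, and again only covariant under $SL_2(\R)$.

We consider here the question behind these works. Can the orbit itself be quantized by bounded operators, with the right classical limit and with its full symmetry? Berezin--Toeplitz quantization does this for orbits of compact groups \cite{Lan} and for bounded symmetric domains \cite{BLU}, by means of an invariant positive K\"ahler metric. For general semisimple orbits, Schmitt \cite{Sch} constructed invariant Fr\'echet algebras of analytic functions, which do not come with $C^*$-norms. On certain para-Hermitian symmetric spaces, invariant products on $L^2$ with a deformed involution appear in \cite{UU,DP}. Nelson and Venkatesh \cite{NV} developed a microlocal calculus for symbols on $\g^*$, equivariant up to $O(\theta^\infty)$ on compact subsets of the group. This calculus will be our starting point.

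\medskip

We answer the question for \emph{every} closed coadjoint orbit $\cO=G/L$ of a connected semisimple group. For small $\theta$, let $\pi_\theta$ be the irreducible unitary representation attached to an integral orbit at bounded distance from $\theta^{-1}\cO$. We construct a linear map $\Omega_\theta$ from $\cD(\cO)=C_c^\infty(\cO)$ to the compact operators on $\pi_\theta$ which satisfies, exactly,
\begin{equation*}
\Omega_\theta(g\cdot f)=\pi_\theta(g)\Omega_\theta(f)\pi_\theta(g)^{-1},\qquad \Omega_\theta(\bar f)=\Omega_\theta(f)^*,
\end{equation*}
and, in operator norm as $\theta\to0$,
\begin{equation*}
\|\Omega_\theta(f)\|\to\|f\|_\infty,\qquad \Omega_\theta(f_1)\Omega_\theta(f_2)\sim\sum_j\theta^j\,\Omega_\theta\big(C_j(f_1,f_2)\big).
\end{equation*}
Here the $C_j$ are invariant bidifferential operators deforming the pointwise product in the direction of the Poisson bracket (Theorem \ref{thm-main}). This is an equivariant strict quantization in the sense of \cite[Definition 23]{R98}. It covers the indefinite K\"ahler orbits, for which $\pi_\theta$ is a Zuckerman module, in general not tempered.

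We do not claim that the range of $\Omega_\theta$ is closed under composition; the sphere already has no invariant strict \emph{deformation} quantization \cite[Example 14]{R98}. When $\cO$ is integral and has an invariant real polarization, we do obtain a product on functions. It is invariant, it has the right asymptotic expansion, and it makes $L^2(\cO)$ a Hilbert algebra for the usual complex conjugation (Theorem \ref{thm-star}). Its star-exponential is a homomorphism
\begin{equation*}
\cE_{\star_\theta}:G\to\mathfrak M_{\mathrm b}\big(L^2(\cO),\star_\theta\big)
\end{equation*}
into the bounded multipliers. This is the structure sought in \cite{BGMS}, now in any rank and without contraction.

\medskip

The difficulty comes from the stabilizer. An equivariant quantization amounts to an $L$-invariant operator which plays the role of the Dirac mass at the base point. If $L$ is compact, one averages. If the derived group of $L$ is noncompact, there is no invariant mean, and every invariant neighbourhood of the base point extends to infinity along a null cone. Invariant cutoff functions vary so fast there that the symbolic calculus no longer applies. We therefore cut off by the functional calculus of an invariant operator. We then show that an $L$-covariant identity which holds up to $O(\theta^N)$ at bounded frequencies holds at all frequencies, with a loss of derivatives \emph{independent of $N$} (Lemma \ref{lem-prop}). The reason is that $L$ contracts every vector of the null cone.

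Section \ref{sec-symb} presents the representations and restricts the calculus of \cite{NV} to the orbit. The invariant quantizer is built in section \ref{sec-quantizer} and the quantization map in section \ref{sec-map}. Section \ref{sec-principal} treats real polarizations, and section \ref{sec-concl} derives the star-exponential.

\section{Representations and symbols}\label{sec-symb}

\subsection{Closed coadjoint orbits}

Let $G$ be a connected real semisimple Lie group contained in a connected complexification $G_\C$. This is no restriction, since the coadjoint orbits of a connected reductive group are translates of those of its adjoint group. We identify $\g^*$ with $\g$ by the Killing form $\langle\,,\rangle$. The moment maps are $\lambda_X(\xi)=\langle\xi,X\rangle$, and $\{\lambda_X,\lambda_Y\}=\lambda_{[X,Y]}$.

The closed orbits are those of semisimple elements. Fix one, $\cO=G\cdot o$, of dimension $2n>0$, with an invariant measure $dx$. After discarding the simple factors in which $o$ has no component, we may assume that $\cO$ spans $\g$. Choose a Cartan decomposition $\g=\mathfrak k\oplus\mathfrak p$ such that $o=o_e+o_h$ with $o_e\in\mathfrak k$, $o_h\in\mathfrak p$ and $[o_e,o_h]=0$. Let $K$ and $|\cdot|$ be the corresponding maximal compact subgroup and Euclidean norm.

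Let $L$ be the stabilizer of $o$ and $\mathfrak z$ the centre of $\fl$. We have $\g=\fl\oplus\fv$ with $\fv=[o,\g]=T_o\cO$. The stabilizer $L_\C$ of $o$ in $G_\C$ is connected and reductive, and we use freely the complete reducibility of its rational modules. The complex orbit $\cO_\C$ is a smooth closed subvariety of $\g_\C$. Its real locus $\Sigma=\cO_\C\cap\g$ is a closed submanifold whose finitely many components are semisimple orbits, one of them being $\cO$.

\subsection{Operator calculus}

Let $(\pi,\cH)$ be a unitary representation of $G$, with smooth vectors $\cH^\infty$, and let $0<\theta\le1$. Put $\hat X=-i\theta\,d\pi(X)$, so that $[\hat X,\hat Y]=-i\theta\widehat{[X,Y]}$. Put $\Delta=1+\sum\hat X_i^2$ for an orthonormal basis $(X_i)$. The Sobolev space $\cH^k$, $k\in\mathbb Z$, has norm $\|\Delta^{k/2}w\|$, and $\|T\|_{k,k'}$ is the norm of $T:\cH^k\to\cH^{k'}$. We write
\begin{equation*}
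T\equiv T'\ \text{ if }\|T-T'\|_{-k,k}=O(\theta^\infty)\text{ for all }k,\qquad T\approx T'\ \text{ if }\|T-T'\|=O(\theta^\infty).
\end{equation*}
An expansion $T\sim\sum T_j$ means that, for each $N$, the error is $O(\theta^N)$ once enough terms are taken.

For $0\le\delta<\frac12$, let $S^m_\delta$ be the class of symbols on $\g$ with $|\partial^\alpha a(\xi)|\le C_\alpha\theta^{-\delta|\alpha|}(1+|\xi|)^{m-|\alpha|}$. Write $a(\xi)=\int\check a(X)e^{i\langle\xi,X\rangle}dX$ and set
\begin{equation*}
\Op(a)=\Op_\theta(a)=\int_\g\zeta(\theta X)\,\check a(X)\,\pi(e^{\theta X})\,dX,
\end{equation*}
where $\zeta$ is a fixed real even cutoff with small support, equal to $1$ near $0$. We use the following results of \cite[\S\S4--5]{NV}. They are uniform in $\pi$ and on bounded sets of symbols.
\begin{itemize}
\item[(C1)] On polynomials, $\Op$ is the symmetrization map with $\lambda_X\mapsto\hat X$. Moreover $\Op(\bar a)=\Op(a)^*$.
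\item[(C2)] If $a\in S^m_\delta$ and $m,k\in\mathbb Z$, then $\|\Op(a)\|_{k+m,k}=O(1)$.
\item[(C3)] If $a\in S^m_\delta$ and $b\in S^{m'}_\delta$, then $\Op(a)\Op(b)\equiv\Op(a\sharp b)$, where
\[a\sharp b-\sum_{j<N}\theta^ja\sharp_jb\ \in\ \theta^{(1-2\delta)N}S_\delta^{m+m'-N}.\]
The $\sharp_j$ are $G$-invariant bidifferential operators with polynomial coefficients, of order at most $j$ in each argument, with $a\sharp_0b=ab$ and $a\sharp_1b=-\frac i2\{a,b\}$.
\item[(C4)] $\pi(g)\Op(a)\pi(g)^{-1}\equiv\Op(g\cdot a)$, uniformly for $g$ in compact sets.
\end{itemize}
In our norms, (C2) follows from the case $m=k=0$ by (C1), (C3) and duality.

By Borel summation, $a\sharp b$ may be taken with support in $\supp a\cap\supp b$. If a polynomial $p$ is bounded away from zero on the support of $a\in\cD(\g)$, solving order by order gives $\Op(a)\equiv\Op(p)\Op(a')$ with $\supp a'\subset\supp a$. We call this \emph{division} by $p$.

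In the representations used below, the multiplicity of each $K$-type is at most its dimension. So, for $k$ large, the Hilbert--Schmidt norm of $\Delta^{-k}$ is $O(\theta^{-C})$. An expansion valid in all the norms $\|\cdot\|_{-k,k}$ is therefore valid in Hilbert--Schmidt norm.

\subsection{The representations attached to the orbit}\label{subsec-rep}

The torus $L_\C/[L_\C,L_\C]$ is defined over $\R$. The characters of its real points show that $i\langle\nu,\cdot\rangle$ is the differential of a unitary character of $L$ for all $\nu\in\Gamma\oplus(\mathfrak z\cap\mathfrak p)$, where $\Gamma$ is a lattice in $\mathfrak z\cap\mathfrak k$. We can thus choose unitary characters $\chi_\theta$ of $L$ with
\begin{equation*}
d\chi_\theta=i\langle\theta^{-1}o+\mu_\theta,\cdot\rangle,\qquad\mu_\theta\in\mathfrak z\cap\mathfrak k\ \text{ bounded}.
\end{equation*}
We call $\theta$ \emph{integral} if $\mu_\theta=0$ is possible, and we then make this choice. We call $\cO$ integral if some $\theta$ is integral; the integral values then accumulate at $0$. If $\cO$ is hyperbolic, that is $o_e=0$, every $\theta$ is integral.

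Let $M$ be the centralizer of $o_h$, and let $P^\pm=MN^\pm$ be opposite parabolic subgroups. Let $\mathfrak q_M=\fl_\C\oplus\mathfrak u_M$ be the parabolic subalgebra of $\mathfrak m_\C$ defined by $o_e$, with the sign that makes $d\chi_\theta$ dominant. For small $\theta$, the character $\chi_\theta$ is in the good range, and the following facts are standard (see \cite{Vog,KV} and \cite[\S\S1--2]{HO}). A derived Zuckerman functor, applied to the produced module
\begin{equation}\label{eq-pro}
\Hom_{\mathfrak q_M}\big(U(\mathfrak m_\C),\chi_\theta\otimes\Lambda^{\mathrm{top}}\mathfrak u_M\big),
\end{equation}
yields an irreducible unitary representation $\sigma_\theta$ of $M$. It is killed by the annihilator of \eqref{eq-pro}. Its infinitesimal character is $d\chi_\theta+O(1)$, and it has a $(K\cap M)$-type whose highest weight is the restriction of $d\chi_\theta$, up to $O(1)$. The unitarily induced representation
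\begin{equation*}
\pi=\pi_\theta=\Ind_{P^+}^G\sigma_\theta
\end{equation*}
is irreducible. From now on, $\Op$ refers to $\pi_\theta$.

If $L$ is a Levi factor of a real parabolic subgroup, one can also take $M=L$ and $\sigma_\theta=\chi_\theta$. This second choice will be made in section \ref{sec-principal}. The rest of the present section does not use irreducibility and holds for both choices.

Let $\mathcal P$ be a finite-dimensional $G$-stable space of polynomials, stable under conjugation, which generates the ideal of $\cO_\C$.

\begin{lemma}\label{lem-ann}
There is a $G$-equivariant linear map $p\mapsto p^\theta=p+\theta p'$ from $\mathcal P$ to polynomials on $\g$, with $p'$ depending polynomially on $(\theta,\mu_\theta)$, such that $\Op(p^\theta)=0$.
\end{lemma}
\begin{proof}
Write $\mathfrak q=\mathfrak q_M\oplus\mathfrak n^+_\C=\fl_\C\oplus\mathfrak u$, with group $Q\subset G_\C$. Treat $\theta$ and $\mu\in\mathfrak z_\C$ as indeterminates. Let $\mathcal U$ be the $\C[\theta,\mu]$-algebra generated by the $\hat X$ with the above commutation relations, and consider the right module
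\[\mathcal M=\mathcal U\Big/\sum_{Y\in\mathfrak q}\big(\hat Y-\langle o+\theta\mu,Y\rangle\big)\mathcal U.\]
The algebra $\mathfrak q$ acts on $\mathcal M$ by $\ad$. By the Poincar\'e--Birkhoff--Witt theorem, $\mathcal M$ is free over $\C[\theta,\mu]$ and its $\mathfrak z$-weight spaces have finite rank. So $F=\Hom_{\mathfrak q}(\mathcal P,\mathcal M)$ is finitely generated. Since $\cO_\C=G_\C\times_Q(o+\mathfrak u)$, we have an injection
\[F/\theta F\hookrightarrow\Hom_{\mathfrak q}(\mathcal P,\C[o+\mathfrak u])[\mu]=\Hom_\g(\mathcal P,\C[\cO_\C])[\mu].\]
As $\cO_\C$ is closed, $\Hom_\g(\mathcal P,\mathcal U)$ maps onto the last space. By Nakayama's lemma, the cokernel of $\Hom_\g(\mathcal P,\mathcal U)\to F$ is killed by some $1+\theta r$ with $r\in\C[\theta,\mu]$. The symmetrization map $\mathcal P\to\mathcal U$ is sent into $\theta F$. Hence there is an equivariant map $p\mapsto p^\theta=(1+\theta r)p-\theta p''$ whose symmetrization is sent to $0$. Its image is $\ad$-stable and kills the generator of $\mathcal M$, so it kills $\mathcal M$.

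Now give $\theta$ and $\mu$ numerical values. Let $I$ be the annihilator of the analogous right module for $(\mathfrak m_\C,\mathfrak q_M)$. By Poincar\'e--Birkhoff--Witt again, the annihilator of $\mathcal M$ lies in $(I+\mathfrak n_\C^+)U(\g_\C)$. Produced modules are duals of these right modules. So, for $\mu=\mu_\theta+\text{const}$, the ideal $I$ kills the representation $\sigma_\theta'$ obtained by twisting $\sigma_\theta$ with the half-modular character of $P^+$. Evaluation at $e$ is a $P^+$-map from $\cH^\infty$ to $\sigma'_\theta$. Thus $\Op(p^\theta)w$ vanishes at $e$ for all $p\in\mathcal P$ and $w\in\cH^\infty$. By equivariance it vanishes everywhere.
\end{proof}

\begin{lemma}\label{lem-norm}
For $a\in\cD(\g)$ we have $\sup_\cO|a|-o(1)\le\|\Op(a)\|\le\sup_\g|a|+o(1)$.
\end{lemma}
\begin{proof}
For $c>\sup|a|$, the symbol $b=(c^2-|a|^2)^{1/2}$ is in $S^0_0$, and $\Op(a)^*\Op(a)+\Op(b)^2=c^2+O(\theta)$. This gives the upper bound.

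Let $v$ be a unit highest weight vector of the $(K\cap M)$-type mentioned above. The Casimir elements of $\mathfrak k\cap\mathfrak m$ and of $\mathfrak m$ show that $\sum\|\hat X_iv\|^2\to|o|^2$, the sum being over an orthonormal basis of $\mathfrak m$. Take $X_1=(o_h-o_e)/|o|$. Then $\hat X_1v=(|o|+O(\theta))v$, so the other terms tend to $0$. This says that $\|(\hat X-\lambda_X(o))v\|\to0$ for $X\in\mathfrak m$.

Realize $\pi_\theta$ on $L^2(N^-,\sigma_\theta)$. There, $\hat X$ is the sum of $\theta$ times a first order scalar operator and of the action in $\sigma_\theta$ of the $\mathfrak m$-component of $\Ad(y)^{-1}X$, where $y\in N^-$. Let $w$ be $v$ times a normalized bump function of width $\theta^{1/2}$ at $e$. Then $\|(\hat X-\lambda_X(o))w\|\to0$ for all $X\in\g$. Writing $a-a(o)=\sum a_i\cdot(\lambda_{X_i}-\lambda_{X_i}(o))$ with $a_i\in S_0^{-1}$, we get $\|\Op(a)w-a(o)w\|\to0$. The other points of $\cO$ are reached by (C4).
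\end{proof}

\subsection{Restriction of symbols to the orbit}

Through each $x\in\Sigma$ passes the transversal slice $x+\g_x$, where $\g_x$ is the centralizer of $x$. These slices fibre a tubular neighbourhood of $\Sigma$. For $f\in\cD(\Sigma)$, let $\tilde f\in\cD(\g)$ be the extension of $f$ which is constant along the slices, multiplied by a fixed cutoff with values in $[0,1]$ and equal to $1$ near $\Sigma$. The germ of $\tilde f$ along $\Sigma$ depends equivariantly on $f$. By Lemma \ref{lem-norm},
\begin{equation}\label{eq-norm}
\|\Op(\tilde f)\|\to\|f\|_\infty\qquad(f\in\cD(\cO)).
\end{equation}

\begin{proposition}\label{prop-res}
There are $G$-equivariant differential operators $\rho_j:C^\infty(\g)\to C^\infty(\Sigma)$ of order at most $2j$, polynomial in $\mu_\theta$, with $\rho_0a=a|_\Sigma$, such that
\[\Op(a)\sim\sum_j\theta^j\Op(\widetilde{\rho_ja})\]
in all the norms $\|\cdot\|_{-k,k}$, for every $a\in S^0_\delta$ supported in a fixed compact set. Moreover $\rho_j\tilde f=0$ for $j\ge1$.
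\end{proposition}
\begin{proof}
The differentials at $o$ of the elements of $\mathcal P$ span the conormal space of $\cO$. So $\mathcal P$ contains a real $L$-stable subspace which restricts to a system of local coordinates on $o+\fl$. Apply Hadamard's formula in these coordinates and transport it by $G$. Do the same on the other components of $\Sigma$. Away from $\Sigma$, divide by $\sum p_i^2$, where $(p_i)$ is a real basis of $\mathcal P$. A partition of unity gives
\[a-\widetilde{a|_\Sigma}=\sum_ip_ic_i,\qquad c_i\in\theta^{-\delta}S^0_\delta\ \text{ compactly supported}.\]
The $j$-jet of $\sum p_i\otimes c_i$ along $\Sigma$ depends equivariantly on the $(j+1)$-jet of $a$. By Lemma \ref{lem-ann},
\[\Op(a)\equiv\Op(\widetilde{a|_\Sigma})+\theta\Op(a'),\qquad a'=-\theta^{-1}\sum_i(p_i^\theta\sharp c_i-p_ic_i)\in\theta^{-2\delta}S^0_\delta.\]
Iterate and collect the powers of $\theta$. Each power costs at most two derivatives. If $a=\tilde f$, the $c_i$ vanish.
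\end{proof}

\section{Construction of the invariant quantizer}\label{sec-quantizer}

\subsection{Invariant operators}

Let $I_1=\lambda_o,I_2,\dots,I_r$ be real homogeneous generators, of positive degree, of $\C[\g]^{L_\C}$. Put $m_i=I_i-I_i(o)$ and $\hat m_i=\Op(m_i)$. We need two facts from invariant theory.
\begin{itemize}
\item[(I1)] Every nonempty closed $L_\C$-stable subset of $\{\xi\in\cO_\C:m_1(\xi)=\dots=m_r(\xi)=0\}$ contains $o$. Indeed, disjoint closed stable subsets are separated by an invariant.
\item[(I2)] If $\xi$ lies in the real null cone $\mathcal N=\{\xi\in\g:I_1(\xi)=\dots=I_r(\xi)=0\}$, then $\inf_{l\in L}|l\xi|=0$. This is the real Hilbert--Mumford criterion \cite{Bir}.
\end{itemize}
Choose integers $e_i\ge2$ such that $e_i\deg I_i=e$ does not depend on $i$, and set
\begin{equation*}
d=\sum_i\big(m_i^2+m_i^{2e_i}\big),\qquad D=\sum_i\big(\hat m_i^2+\hat m_i^{2e_i}\big)=\Op(d+\theta d').
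\end{equation*}
Here $\deg d'<2e$, and the leading part $\sum I_i^{2e_i}$ of $d$ vanishes exactly on $\mathcal N$. We also write $D$ for the Friedrichs extension from $\cH^\infty$, which commutes with $\pi(L)$. We shall use neither essential self-adjointness of $D$ nor stability of $\cH^\infty$ under functions of $D$.

Let $\kappa\in[\theta^{1/10},\theta^{1/20}]$ be an auxiliary parameter. All estimates will be uniform in $\kappa$. Fix $\delta=\frac15$, so that $\kappa^{-2}\le\theta^{-\delta}$, and put $t=\theta/\kappa^2\le\kappa^8$. The unitary operator
\begin{equation*}
V=e^{i\hat m_1/\kappa^2}=e^{-i\langle o,o\rangle/\kappa^2}\,\pi(e^{to})
\end{equation*}
commutes with $\pi(L)$ and with $D$. Fix a real $\psi_0\in\cD(\R)$ equal to $1$ near $0$. We define the \emph{quantizer}
\begin{equation}\label{eq-quantizer}
\omega_\kappa(g\cdot o)=\pi(g)\,\psi_0(D/\kappa)\,V\,\pi(g)^{-1}.
\end{equation}
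It is a well defined, bounded and equivariant function on $\cO$. The operator $V$ plays the part of the symmetry operator in Weyl-type quantizers \cite{BG}. The cutoff removes the other fixed points of $e^{to}$.

\subsection{Expansions at bounded frequencies}

Let $\mathcal R$ be the ring of bounded functions of $(\theta,\kappa)$. Let $U=\mathcal R\otimes\C[\g]$ with the product $\sharp$. This is the $\mathcal R$-algebra generated by the $\hat X$, and it acts on $\cH^\infty$ through $\Op$. We write
\[T=O_{\mathrm{loc},s}(\kappa^N)\quad\text{if}\quad\|T\Op(a)\|_{0,-s}=O(\kappa^N)\]
uniformly for $a$ in bounded subsets of $\cD(\g)$. By (C3) and (C4), this property is stable under right multiplication by $U$ and by $V$.

\begin{lemma}\label{lem-loc}
Let $\psi\in\cD(\R)$.
\begin{itemize}
\item[(i)] For $a\in\cD(\g)$ we have $\psi(D/\kappa)V\Op(a)\approx\Op(b)$, where $b\in S^0_\delta$ is supported in $\supp a$ and
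\[b\sim e^{im_1/\kappa^2}\sum_j\theta^j\sum_{\alpha+\beta\le2j}\kappa^{-2\alpha-\beta}\,\psi^{(\beta)}(d/\kappa)\,T_{j\alpha\beta}\,a.\]
The $T_{j\alpha\beta}$ are $L$-invariant differential operators of order at most $j$, and $T_{000}=1$.
\item[(ii)] If $u$ is a product of $w$ of the $\hat m_i$, then $\psi(D/\kappa)Vu=O_{\mathrm{loc},0}(\kappa^{w/2})$.
\item[(iii)] For $X\in\g$, put $X^{[0]}=\hat X$ and $X^{[j+1]}=[X^{[j]},D]\in\theta^{j+1}U$. Then
\[\hat X\psi(D/\kappa)=\sum_{j<N}\frac{\kappa^{-j}}{j!}\psi^{(j)}(D/\kappa)X^{[j]}+O_{\mathrm{loc},1}(\kappa^N).\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $|\tau_1|,|\tau_2|\le\kappa^{-2}$. For $0\le y\le1$, we solve
\[\partial_yb_y=i\big(\tau_1m_1+\tau_2(d+\theta d')\big)\sharp b_y,\qquad b_0=a,\]
by a series $b_y=e^{iy(\tau_1m_1+\tau_2d)}\sum\theta^ja_j$. By induction, $a_0=a$ and $a_j$ is a polynomial of degree at most $2j$ in $(y\tau_1,y\tau_2)$. Its coefficients are $L$-invariant differential operators of order at most $j$ applied to $a$. The $j$th term lies in $(\theta\kappa^{-4})^jS^0_\delta$, so the series can be summed asymptotically. Then $\Op(b_y)$ is bounded in all the norms $\|\cdot\|_{-k,k}$ and solves the operator equation up to $\equiv$. Duhamel's formula gives
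\begin{equation}\label{eq-duhamel}
e^{i\tau_1\hat m_1}e^{i\tau_2D}\Op(a)\approx\Op(b_1).
\end{equation}
Take $\tau_1=\kappa^{-2}$ and write $\psi(D/\kappa)=\int\check\psi(z)e^{izD/\kappa}dz$. The region $|z|>\kappa^{-1}$ contributes $O(\theta^\infty)$, and (i) follows.

For (ii), we have $u\Op(a)\sim\sum\theta^j\Op(a_j')$, where $a'_j$ is in the $(w-2j)$th power of the ideal $(m_1,\dots,m_r)$ of $\cD(\g)$. Apply (i), and note that $m_i=O(\kappa^{1/2})$ on the support of $\psi^{(\beta)}(d/\kappa)$. The terms of total order $j$ in $\theta$ lie in $\theta^j\kappa^{-4j}\kappa^{(w-2j)/2}S^0_\delta\subset\kappa^{w/2}S^0_\delta$.

For (iii), take $\tau_1=0$ and $\tau_2=\tau$, and consider
\[F(y)=\sum_{j<N}\frac{(i(1-y)\tau)^j}{j!}\,e^{i(1-y)\tau D}X^{[j]}\Op(b_y).\]
In $F'(y)$ the sum telescopes, so $\|F'(y)\|=O((\theta|\tau|)^N)+O(\theta^\infty)=O(\kappa^N)$. By \eqref{eq-duhamel}, $F(1)$ equals $\hat Xe^{i\tau D}\Op(a)$ up to $O(\theta^\infty)$ in the norm $\|\cdot\|_{0,-1}$. Compare $F(1)$ with $F(0)$ and integrate against $\check\psi$.
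\end{proof}

\subsection{From bounded to arbitrary frequencies}

Fix a real $\beta\in\cD(\g)$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $b(\xi)=\beta(\xi/2)-\beta(\xi)$. For $j\ge0$ and $h=2^{-j}\theta$, set
\begin{equation}\label{eq-dyadic}
\Pi_j=\Op_\theta(\beta(2^{-j}\,\cdot))=\Op_h(\beta),\qquad\text{so that}\quad\Pi_{j+1}-\Pi_j=\Op_h(b).
\end{equation}
Since (C1)--(C4) are uniform in the representation, they apply to $\Op_h$ on $\pi_\theta$. Also $\|1-\Pi_j\|_{k+1,k}=O(2^{-j})$ by (C2).

The next lemma is the key step. What matters is that $k$ depends neither on $N$ nor on the degrees of the elements $p$.

\begin{lemma}\label{lem-prop}
Let $E$ be a finite-dimensional $L$-module and $s\ge0$ an integer. There is an integer $k=k(E,s)$ with the following property. Let $v\mapsto T(v)$ be a linear family of operators $\cH^\infty\to\cH^{-s}$ indexed by $E$, with $\pi(l)T(v)\pi(l)^{-1}=T(lv)$ for $l\in L$. Assume that $T(v)$ is a finite sum of terms
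\[\theta^{-C}\,q\,\psi(D/\kappa)\,V\,p,\qquad\psi\in\cD(\R),\quad p,q\in U,\quad\deg q\le s.\]
If $T(v)=O_{\mathrm{loc},s}(\kappa^N)$ for all $v$, then $\|T(v)\|_{k,-s}=O(\kappa^N)$ for all $v$.
\end{lemma}
\begin{proof}
By (I2) and compactness, we can write $b=b_0+b_1+\dots+b_J$ in $\cD(\g)$ so that $\supp b_0$ misses $\mathcal N$, and so that for each $i\ge1$ some $l_i\in L$ maps $\supp b_i$ into $\{|\xi|<1\}$. These data do not depend on $T$. Fix a norm on $E$ and put
\[n_j=\sup_{|v|\le1}\|T(v)\Pi_j\|_{0,-s}.\]
Let $h=2^{-j}\theta$. The errors in (C3) and (C4) for $\Op_h$ remain $O(h^\infty)$ after left multiplication by $T(v)$, because $T(v)$ is polynomially bounded on some Sobolev space.

Let $i\ge1$. Up to such errors, $\pi(l_i)\Op_h(b_i)=\Pi_j\pi(l_i)\Op_h(b_i)$. Therefore
\[T(v)\Op_h(b_i)=\pi(l_i)^{-1}\,T(l_iv)\Pi_j\,\pi(l_i)\Op_h(b_i)+O(h^\infty).\]
This has norm at most $C_in_j+O(h^\infty)$, where $C_i$ depends only on $E$, $s$, $l_i$ and $b_i$.

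Consider now $b_0$. The $h$-symbol of $2^{-2ej}D$ tends to $\sum I_i^{2e_i}$ as $j\to\infty$. So it is bounded below on $\supp b_0$ for $j\ge j_0$. For any integer $A$, division gives
\[p\Op_h(b_0)=2^{j\deg p}\,(2^{-2ej}D)^A\Op_h(b')+O(h^\infty),\]
with $b'$ bounded in $\cD(\g)$. Since $\|\psi(D/\kappa)VD^A\|=O(\kappa^A)$, it follows that $\|T(v)\Op_h(b_0)\|_{0,-s}=O(h^\infty)$.

We have shown that $n_{j+1}\le C_*n_j+O((2^{-j}\theta)^\infty)$ for $j\ge j_0$, with $C_*\ge1$ depending only on $E$ and $s$. By hypothesis $n_j=O(\kappa^N)$ for $j\le j_0$. Hence $n_j=O(C_*^j\kappa^N)$ for all $j$.

Finally, let $b''\in\cD(\g\setminus0)$ be equal to $1$ near $\supp b$. Then $\Op_h(b)=\Op_h(b)\Op_h(b'')$ up to $O(h^\infty)$. Also $\|\Op_h(b'')\|_{k,0}=O(2^{-jk})$, because $2^{jk}b''(2^{-j}\,\cdot)$ is bounded in $S^k_0$. So
\[\|T(v)(\Pi_{j+1}-\Pi_j)\|_{k,-s}=O(C_*^j2^{-jk}\kappa^N).\]
It suffices to take $2^k>C_*$ and to sum over $j$.
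\end{proof}

\subsection{Equation on the quantizer}

The Dirac mass at $o$ is killed by the functions $\lambda_X-\lambda_X(o)$. We now prove the corresponding equation for the quantizer.

A \emph{word of length $w$} is a product of $w$ factors taken among $\kappa,\hat m_1,\dots,\hat m_r$. An \emph{invariant of weight $w$} is a finite $\mathcal R$-linear combination of operators $\psi(D/\kappa)Vu$, with $\psi\in\cD(\R)$ and $u$ a word of length at least $w$. Let $\fa=\kappa U+\sum\hat m_iU$. Commutators in $U$ lie in $\theta U\subset\kappa^2U$. So $\fa$ is a two-sided ideal, $\fa^w$ is the sum of the $uU$ over the words $u$ of length $w$, and such a word commutes with $U$ modulo $\fa^{w+1}$.

For $Y\in\fv$, put
\[\partial_YT=[d\pi(Y),T],\qquad\nabla_Y=\kappa^2\partial_Y=\frac it[\hat Y,\,\cdot\,],\qquad Y^\flat=-i\widehat{[o,Y]}.\]
We extend $\partial$, $\nabla$ and $\flat$ multiplicatively to the tensor algebra $T(\fv_\C)$.

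\begin{lemma}\label{lem-slice}
There is an integer $s\ge1$ such that every $L$-equivariant linear map $p:\g\to U$ is a sum $c^\flat+p'+p''$ of equivariant maps, where $c:\g\to\mathcal R\otimes T^{\le s}(\fv_\C)$, where $p'$ has values in $\fa$, and where the values of $p''$ act by zero in $\pi_\theta$. For $p(X)=\hat X-\lambda_X(o)$, the map $c$ has no term of degree $0$.
\end{lemma}
\begin{proof}
This is an elementary case of the slice theorem \cite{Luna}. Let $B=\C[\cO_\C]/(m_1,\dots,m_r)$, and let $\mathfrak b$ be the maximal ideal of $o$ in $B$. The invariants of $B$ are constant, so its isotypic components are finite-dimensional. By Krull's theorem, the support of the ideal $\bigcap_j\mathfrak b^j$ does not contain $o$. This support is closed and $L_\C$-stable, so it is empty by (I1). Thus $\bigcap_j\mathfrak b^j=0$, and $\Hom_L(\g,\mathfrak b^{s+1})=0$ for some $s$.

The functions $\lambda_{[o,Y]}$, $Y\in\fv$, are local coordinates on $\cO_\C$ vanishing at $o$. Hence every equivariant map $\g\to\C[\g]$ is congruent, modulo the $m_i$ and $\mathcal P$, to an equivariant polynomial of degree at most $s$ in these coordinates. Its constant term is the value at $o$. Lift this congruence to $U$, replacing the elements of $\mathcal P$ by those of Lemma \ref{lem-ann}. The error lies in $\theta U\subset\fa$. Complete reducibility makes the decomposition equivariant.
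\end{proof}

\begin{proposition}\label{prop-eq}
There is an integer $k$ such that every invariant $A$ of any weight $w$ satisfies $\|A\|_{k,0}=O(\kappa^{w/2})$ and, for every $N$,
\begin{equation}\label{eq-dirac}
\Big\|A\big(\hat X-\lambda_X(o)\big)-\sum_i\partial_{c_i(X)}A_i\Big\|_{k,-s}=O(\kappa^N)\qquad(X\in\g).
\end{equation}
The sum is finite, the $A_i$ are invariants of weight $w+1$, and the $c_i:\g\to T^{\le s}(\fv_\C)$ are equivariant. They depend on $A$ and $N$.
\end{proposition}
\begin{proof}
The first bound follows from Lemma \ref{lem-loc}(ii) and from Lemma \ref{lem-prop} with $E=\C$.

Let $p\in\fa^w$ and $Y\in\fv$. We compute $\nabla_Y(\psi(D/\kappa)Vp)$ by the Leibniz rule. The last factor gives $\nabla_Yp=\kappa^2\ad_Yp\in\fa^{w+1}$. The middle factor gives
\[\nabla_YV=V\,\frac it\big(\Ad(e^{-to})Y-Y\big)^{\wedge}\ \in\ V(Y^\flat+tU).\]
The first factor is expanded by Lemma \ref{lem-loc}(iii). Its $j$th term, $j\ge1$, carries the coefficient $\theta^j/(t\kappa^j)\in\kappa\mathcal R$. Moving $V$ to the left, we obtain, for any $N'$,
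\[\nabla_Y\big(\psi(D/\kappa)Vp\big)=\psi(D/\kappa)V\,Y^\flat p+\sum_j\psi^{(j)}(D/\kappa)Vp_j+O_{\mathrm{loc},1}(\kappa^{N'}).\]
The sum is finite, and $p_j\in\fa^{w+1}$ depends bilinearly and $L$-equivariantly on $(Y,p)$.

Let $\mathcal C_w$ be the space of finite sums of maps $X\mapsto A\,p(X)$, with $A$ an invariant of weight $w$ and $p:\g\to U$ equivariant. By complete reducibility, it contains $X\mapsto\psi(D/\kappa)Vp(X)$ for every equivariant $p:\g\to\fa^w$. Apply the last formula at most $s$ times. Each further $\nabla$ costs the error terms one derivative and a factor $t^{-1}$, which we absorb by increasing $N'$. For equivariant $c:\g\to T^{\le s}(\fv_\C)$ we get
\[\nabla_{c(X)}A=A\,c(X)^\flat+(\text{element of }\mathcal C_{w+1})+O_{\mathrm{loc},s}(\kappa^N).\]
By Lemma \ref{lem-slice}, every element of $\mathcal C_w$ is thus a sum of terms $\nabla_{c_i(X)}A_i$ with $A_i$ of weight $w$, modulo $\mathcal C_{w+1}$ and $O_{\mathrm{loc},s}(\kappa^N)$.

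Start with $A(\hat X-\lambda_X(o))$ and repeat until the remainder lies in $\mathcal C_{2N}$. It is then $O_{\mathrm{loc},0}(\kappa^N)$ by Lemma \ref{lem-loc}(ii). At the first step the $c_i$ have no term of degree $0$, so replacing $\nabla$ by $\kappa^2\partial$ raises the weight. At the later steps the weight is already at least $w+1$. Hence the operator in \eqref{eq-dirac} is $O_{\mathrm{loc},s}(\kappa^N)$. It satisfies the hypotheses of Lemma \ref{lem-prop} with $E=\g$, and \eqref{eq-dirac} follows.
\end{proof}

\section{The quantization map}\label{sec-map}

For $f\in\cD(\cO)$, define
\begin{equation*}
Q_\kappa(f)=\kappa^{-2n}\int_\cO f(x)\,\omega_\kappa(x)\,dx.
\end{equation*}
This map is exactly equivariant. We now compare it with $\Op$. Fix $a\in\cD(\g)$ equal to $1$ near $\supp f$. Fix also $f^G\in\cD(G)$, supported above $\supp f$, whose integrals over the fibres of $G\to\cO$ give $f$.

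\subsection{Localization}

\begin{lemma}\label{lem-local}
With $k$ and $s$ as above, $\|Q_\kappa(f)(1-\Op(a))\|_{k,-s}=O(\theta^\infty)$.
\end{lemma}
\begin{proof}
Consider bounded families of functions $c(g,\xi)$, smooth and compactly supported in $g\in G$ with values in $S^0_0$, which vanish for $|\xi-g\cdot o|<\varepsilon$, with $\varepsilon>0$ fixed. The function $f^G(g)(1-a(\xi))$ is one of them. For an invariant $A$ of weight $w$, put
\[T(A,c)=\int_G\pi(g)A\pi(g)^{-1}\Op(c(g,\cdot))\,dg.\]
Then $\|T(A,c)\|_{k,0}=O(\kappa^{w/2})$.

Dividing by $|\xi-g\cdot o|^2$, write $c=\sum_i(\lambda_{X_i}(\xi)-\lambda_{X_i}(g\cdot o))c_i$. By (C3),
\[\Op(c)=\sum_i\big(\hat X_i-\lambda_{X_i}(g\cdot o)\big)\Op(c_i)+\theta\Op(c')+O(\theta^N)\]
in the norm $\|\cdot\|_{k,k}$, where $c_i$ and $c'$ are of the same kind as $c$. With $Y=\Ad(g)^{-1}X_i$, we have
\[\pi(g)^{-1}\big(\hat X_i-\lambda_{X_i}(g\cdot o)\big)=\big(\hat Y-\lambda_Y(o)\big)\pi(g)^{-1},\]
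so \eqref{eq-dirac} applies. Now $\pi(g)(\partial_ZT)\pi(g)^{-1}$ is the derivative of $\pi(g)T\pi(g)^{-1}$ along the left-invariant field $Z$. Integrating by parts, in the sense of forms on $\cH^\infty$, we get
\[T(A,c)=\sum_iT(A_i,c_i'')+O(\kappa^N)\quad\text{in the norm }\|\cdot\|_{k,-s},\]
with $A_i$ of weight $w+1$. After $2N$ such steps, all terms are $O(\kappa^N)$.
\end{proof}

\subsection{Decay at high frequencies}

To pass to the operator norm, any polynomial decay suffices, because $k$ and $s$ are fixed.

\begin{lemma}\label{lem-tail}
There are $C,\gamma>0$ such that, for all $j\ge0$,
\[\|Q_\kappa(f)(1-\Pi_j)\|+\|(1-\Pi_j)Q_\kappa(f)\|\le C\theta^{-C}2^{-\gamma j}.\]
\end{lemma}
\begin{proof}
Since $D\ge\hat m_1^2$ as forms, $\psi_0(D/\kappa)(1+i\hat m_1)$ is uniformly bounded. Hence, regarding $x\in\cO$ as an element of $\g$,
\[\omega_\kappa(x)^*\omega_\kappa(x)=\omega_\kappa(x)\omega_\kappa(x)^*\le C(1+\hat x^2)^{-1}.\]
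Choose a Schwartz function $\varphi\ge0$ with $\varphi\ge1$ on $[-1,1]$ and with compactly supported Fourier transform. For $h=2^{-j}\theta$, the spectral theorem gives
\[(1+\hat x^2)^{-1}\le\theta^{-2}\big(\varphi(h^{-1/10}\Op_h(\lambda_x))+h\big).\]
By the Cauchy--Schwarz inequality, $Q_\kappa(f)^*Q_\kappa(f)$ and $Q_\kappa(f)Q_\kappa(f)^*$ are at most $C\theta^{-C}(\Phi_h+h)$, where
\[\Phi_h=\int|f(x)|\,\varphi\big(h^{-1/10}\Op_h(\lambda_x)\big)\,dx.\]
The argument that gave \eqref{eq-duhamel}, applied to $\lambda_x$ with parameter $h$ and $\tau=O(h^{-1/10})$, shows that
\[\Phi_h\Op_h(b)=\Op_h(\phi_hb)+O(h^{1/2}),\qquad\phi_h(\xi)=\int|f(x)|\,\varphi\big(h^{-1/10}\langle\xi,x\rangle\big)\,dx.\]
Since $\cO$ is connected and spans $\g$, the analytic functions $x\mapsto\langle\xi,x\rangle$ with $1\le|\xi|\le4$ vanish to finite order at every point. By compactness, this order is bounded on $\supp f$. The van der Corput sublevel estimate then gives $\gamma'>0$ such that $\{x\in\supp f:|\langle\xi,x\rangle|\le y\}$ has measure $O(y^{\gamma'})$, uniformly in $\xi$. So $\phi_hb\in h^{2\gamma}S^0_{1/10}$ for some $\gamma\in(0,\frac14]$. It follows that $Q_\kappa(f)\Op_h(b)$ and $Q_\kappa(f)^*\Op_h(b)$ have norm at most $C\theta^{-C}h^\gamma$. Sum over the shells \eqref{eq-dyadic}.
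\end{proof}

Let $T=Q_\kappa(f)(1-\Op(a))$, and write $T=\Pi_jT\Pi_j+(1-\Pi_j)T\Pi_j+T(1-\Pi_j)$. We have $\|\Pi_j\|_{0,k}=O(2^{jk})$, $\|\Pi_j\|_{-s,0}=O(2^{js})$ and $\|\Op(a)(1-\Pi_j)\|=O(2^{-j})$. The last two lemmas give
\[\|T\|\le C_N2^{j(k+s)}\theta^N+C\theta^{-C}2^{-\gamma j}\]
for all $j$ and $N$. Taking $2^j$ close to $\theta^{-N/(2k+2s)}$, we conclude that
\begin{equation}\label{eq-micro}
Q_\kappa(f)\approx Q_\kappa(f)\Op(a).
\end{equation}

\subsection{Computing the symbol}

\begin{proposition}\label{prop-symbol}
There are a constant $c_0\ne0$ and $G$-invariant differential operators $S_{jm}$ on $\cO$, polynomial in $\mu_\theta$, with $S_{00}=1$, such that in operator norm
\[Q_\kappa(f)\sim c_0\sum_{j\ge0}\ \sum_{m\ge-4j}\theta^j\kappa^m\Op(\widetilde{S_{jm}f}).\]
\end{proposition}
\begin{proof}
Combine \eqref{eq-micro}, (C4) on $\supp f^G$, and Lemma \ref{lem-loc}(i). We get $Q_\kappa(f)\approx\Op(\sigma)$ for a compactly supported $\sigma\in\kappa^{-2n}S^0_\delta$, obtained by integrating translates of the expansion of that lemma. Apply Proposition \ref{prop-res} to $\sigma$. For $\xi\in\Sigma$, the terms of total order $\theta^j$ have the form
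\begin{equation}\label{eq-osc}
\theta^j\kappa^{-m}\,\kappa^{-2n}\int_\cO f(x)\,e^{i(\langle\xi,x\rangle-\langle o,o\rangle)/\kappa^2}\,\psi_0^{(\beta)}\big(d_x(\xi)/\kappa\big)\,c(x,\xi)\,dx,\qquad0\le m\le4j.
\end{equation}
Here $d_{g\cdot o}(\xi)=d(g^{-1}\xi)$. The function $c$ is smooth and polynomial in $\mu_\theta$. Where $a=1$ near $\xi$, it agrees with a $G$-invariant function independent of $f$ and $a$. For $j=0$ there is a single term, with $\beta=0$ and $c=a(\xi)$.

The phase is stationary at $x=g\cdot o$ exactly when $g^{-1}\xi\in\fl$. The point $o$ is isolated in $\cO_\C\cap\fl_\C$, by transversality. The rest of this intersection is closed and $L_\C$-stable, so by (I1) the function $d$ is positive on its real points. Hence, for small $\kappa$, the phase is uniformly non-stationary on the support of the integrand, outside any fixed neighbourhood of the diagonal $x=\xi$.

On the diagonal the phase vanishes and is a Morse function of $x$, because
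\[\langle o,e^{\ad Y}o\rangle-\langle o,o\rangle=-\tfrac12\langle[Y,o],[Y,o]\rangle+O(|Y|^3),\qquad Y\in\fv.\]
Since $d_x(\xi)=O(|x-\xi|^2)$, the factor $\psi_0^{(\beta)}(d_x(\xi)/\kappa)$ equals $\delta_{\beta0}$ for $|x-\xi|\le C^{-1}\kappa^{1/2}$. Outside a ball of comparable size, each integration by parts gains a factor $\kappa^2\kappa^{-1/2}\kappa^{-1}=\kappa^{1/2}$. So, up to $O(\theta^\infty)$ with all derivatives in $\xi$, this factor may be replaced by $\delta_{\beta0}$ times a fixed cutoff near the diagonal.

The stationary phase formula now expands \eqref{eq-osc} in powers of $\kappa^2$. The coefficients are differential operators applied to $f$. They are invariant, since they depend only on the germs along the diagonal of the phase, of $c$ and of the measure. The leading one is a nonzero constant $c_0$.
\end{proof}

\subsection{Strict quantization}

It remains to eliminate $\kappa$, by a form of Richardson extrapolation. Let $\nu$ be the real function with
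\[\int_\R\nu(y)e^{zy}dy=e^{z^2}\frac{\sin\pi z}{\pi z}\qquad(z\in\C).\]
It decays faster than any exponential, and $\int\nu(y)e^{my}dy=\delta_{m0}$ for $m\in\mathbb Z$. Put $\kappa(y)=\theta^{1/15}e^y$, which lies in the allowed range for $|y|\le\frac1{60}\log\frac1\theta$. Define the bounded self-adjoint operators
\begin{equation}\label{eq-final}
\Omega_\theta(x)=\operatorname{Re}\Big(c_0^{-1}\int_{|y|\le\frac1{60}\log\frac1\theta}\nu(y)\,\kappa(y)^{-2n}\,\omega_{\kappa(y)}(x)\,dy\Big),
\end{equation}
where $\operatorname{Re}T=\frac12(T+T^*)$, and set $\Omega_\theta(f)=\int_\cO f(x)\Omega_\theta(x)dx$. In Proposition \ref{prop-symbol}, only the terms with $m=0$ survive the integration. So, in operator norm,
\begin{equation}\label{eq-expansion}
\Omega_\theta(f)\sim\Op(\widetilde{Sf}),\qquad S=1+\theta S_1+\theta^2S_2+\cdots,
\end{equation}
with real invariant differential operators $S_j$. The series $S1$ is a real scalar series $1+O(\theta)$. We divide \eqref{eq-final} by a Borel sum of it, so that $S1=1$.

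We can now state the main result.

\begin{theorem}\label{thm-main}
Let $\cO$ be a closed coadjoint orbit of $G$, and let $\pi_\theta$ be the irreducible unitary representations of section \ref{subsec-rep}. For small $\theta$, the map $\Omega_\theta$ on $\cD(\cO)$ has the following properties.
\begin{itemize}
\item[(a)] $\Omega_\theta(g\cdot f)=\pi_\theta(g)\Omega_\theta(f)\pi_\theta(g)^{-1}$ for all $g\in G$, and $\Omega_\theta(\bar f)=\Omega_\theta(f)^*$.
\item[(b)] $\|\Omega_\theta(f)\|\to\|f\|_\infty$ as $\theta\to0$.
\item[(c)] There are $G$-invariant bidifferential operators $C_j$, polynomial in $\mu_\theta$, such that for all $N$
\[\Big\|\Omega_\theta(f_1)\Omega_\theta(f_2)-\sum_{j<N}\theta^j\Omega_\theta\big(C_j(f_1,f_2)\big)\Big\|=O(\theta^N),\]
with $C_0(f_1,f_2)=f_1f_2$ and $C_1(f_1,f_2)-C_1(f_2,f_1)=-i\{f_1,f_2\}$. If $\cO$ is integral, then $\sum\theta^jC_j$, taken at $\mu_\theta=0$, is an invariant Hermitian formal star-product.
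\item[(d)] The range of $\Omega_\theta$ generates the $C^*$-algebra of compact operators on $\pi_\theta$.
\end{itemize}
In particular, along any sequence of small $\theta\to0$, the maps $\Omega_\theta$ form a $G$-equivariant strict quantization of $\cO$.
\end{theorem}
\begin{proof}
Part (a) holds by construction, and (b) follows from \eqref{eq-norm} and \eqref{eq-expansion}. With $\rho=\sum\theta^j\rho_j$, Proposition \ref{prop-res} and \eqref{eq-expansion} give (c) for
\[\sum_j\theta^jC_j(f_1,f_2)=S^{-1}\rho\big(\widetilde{Sf_1}\,\sharp\,\widetilde{Sf_2}\big).\]
The contributions of $S_1$ and $\rho_1$ to $C_1$ are symmetric, and $1$ is a unit. Along integral $\theta$, asymptotic expansions are unique by (b). So associativity and the Hermitian property pass from operators to the formal product.

For (d), Lemma \ref{lem-tail} shows that $\Omega_\theta(f)$ is the norm limit of the compact operators $\Omega_\theta(f)\Pi_j$. The $C^*$-algebra they generate is a $G$-stable sum of elementary algebras. By (b), each simple factor of $G$ acts on it nontrivially when $\theta$ is small. As $G$ is connected and $\pi_\theta$ is irreducible, there is only one summand. Thus the algebra is $\mathcal K(\cH_1)\otimes1$ on $\cH=\cH_1\otimes\C^m$, and $\pi_\theta$ is a tensor product of two unitary representations of the universal cover of $G$. A noncompact simple factor acts trivially on $\C^m$. So does a compact one, since it acts isotypically on $\cH$, whereas a tensor product of two nontrivial irreducible representations is not isotypic. Hence $m=1$.

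Finally, by (b) and (c), the norm of any noncommutative polynomial in the $\Omega_\theta(f)$ tends to the supremum norm of the corresponding function. This is continuity of the field of $C^*$-algebras at $\theta=0$, with fibre $C_0(\cO)$. Dirac's condition is contained in (c).
\end{proof}

\section{Link with principal series representations}\label{sec-principal}

In this section $\cO$ is integral and has an invariant real polarization. This means that $L$ is the common Levi factor of opposite real parabolic subgroups $P^\pm=LN^\pm$. We let $\theta$ run through integral values and take
\[(\pi,\cH)=\Ind_{P^+}^G\chi_\theta,\qquad(\pi',\cH')=\Ind_{P^-}^G\chi_\theta.\]
These unitary representations have the same character, so there is a unitary intertwiner $J:\cH'\to\cH$.

\subsection{Kernels as functions on the orbit}

We start from the kernel calculus used for symmetric spaces in \cite{UU,DP}. A Hilbert--Schmidt operator $\cH'\to\cH$ has a kernel $\Phi(g_1,g_2)$, which is a half-density on $G/P^+\times G/P^-$ twisted by $\chi_\theta\otimes\bar\chi_\theta$. The orbit of the base point is open, has full measure and is isomorphic to $\cO$. On $L$, the characters and the modular factors cancel. Hence $f(g\cdot o)=\Phi(g,g)$ is a function on $\cO$. For a suitable normalization of $dx$, the inverse of $\Phi\mapsto f$ is an equivariant unitary map
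\[\mathsf K:L^2(\cO)\to\mathcal L^2(\cH',\cH).\]

\begin{lemma}\label{lem-kernel}
After multiplying $J$ by a phase, there are numbers $c_\theta$ with $C^{-1}\le c_\theta\le\theta^{-C}$ for small $\theta$, and a series $R=1+\theta R_1+\cdots$ of invariant differential operators with $R1=1$, such that
\[\Op(\tilde f)J\sim c_\theta\,\mathsf K(Rf)\qquad(f\in\cD(\cO))\]
in Hilbert--Schmidt norm.
\end{lemma}
\begin{proof}
Let $\epsilon$ and $\epsilon'$ be the distribution vectors of $\pi$ and $\pi'$ given by evaluation at $e$, and put $\eta=J\epsilon'$. By the Sobolev inequality on $K$, the vectors $\epsilon$ and $\eta$ are polynomially bounded in some fixed Sobolev space. We have
\[\big(\hat Y-\lambda_Y(o)-\theta\,\mathrm{const}(Y)\big)\eta=0\qquad(Y\in\fl\oplus\mathfrak n^-).\]
Division by these equations shows that $\Op(a)\eta=O(\theta^\infty)$ if $a\in\cD(\g)$ vanishes near $o+\mathfrak n^-=N^-\cdot o$. In the same way, for $g\in K$, we have $\Op(a)\pi(g)\epsilon=O(\theta^\infty)$ if $a$ vanishes near $g(o+\mathfrak n^+)$, which is a fibre of $\cO\to G/P^+$. On the open cell $N^-\subset G/P^+$, the vector $\eta$ is $N^-$-invariant. So it is a constant $c_\theta$ there, and $|c_\theta|\le\theta^{-C}$.

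Given $a\in\cD(\g)$, write $a=a_1+a_2$, where $a_2$ vanishes near $N^-\cdot o$ and where $\cO\cap\supp a_1$ projects into a compact subset of the open cell. Let $\varphi\in\cD(N^-)$ be equal to $1$ near that subset. The vectors $\Op(a_1)\pi(g)\epsilon$ are the columns of the kernel of $\Op(a_1)$. Above $\supp(1-\varphi)$ they are $O(\theta^\infty)$, with all derivatives in $g$. Therefore
\[\Op(a)\eta=\Op(a_1)(\varphi\eta)+O(\theta^\infty)=c_\theta\Op(a_1)\varphi+O(\theta^\infty).\]
For $|X|\le\theta^{-1/4}$, Taylor's formula in the induced picture gives
\[(\pi(e^{\theta X})\varphi)(y)\sim e^{i\lambda_X(y\cdot o)}\Big(\varphi(y)+\sum_{j\ge1}\theta^j(P_j(X)\varphi)(y)\Big),\qquad y\in N^-,\]
where the $P_j(X)$ are differential operators, polynomial of degree at most $2j$ in $X$. Integrate against $\check a_1(X)$. We find that $\Op(a)\eta\sim c_\theta\sum\theta^j\Lambda_ja$ in $L^2(N^-)$, where $(\Lambda_ja)(y)$ is a linear function of a finite jet of $a$ at $y\cdot o$. Moreover $(\Lambda_0a)(y)=a(y\cdot o)$, and $\Lambda_j$ kills constants for $j\ge1$ since $P_j(0)=0$.

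The column at $g\in K$ of the kernel of $\Op(\tilde f)J$ is $\Op(\tilde f)\pi(g)\eta$. By (C4), we may apply the above to $a=g^{-1}\cdot\tilde f$, uniformly in $g$. This gives the expansion, with $(R_jf)(gy\cdot o)=(\Lambda_j(g^{-1}\cdot\tilde f))(y)$. The Hilbert--Schmidt norm dominates the operator norm, so \eqref{eq-norm} bounds $|c_\theta|$ from below. The coefficients of the expansion are therefore unique. Hence the $R_j$ are well defined on $\cO$, and they are invariant by (C4).
\end{proof}

\subsection{Intertwining operator}

Put $\mathsf K_\theta(f)=c_\theta\mathsf K(f)J^{-1}$. This map does not take complex conjugation to the adjoint. We correct it by a square root, as is done with the Berezin transform in \cite{FGV}. Define $B$ by
\[\mathsf K_\theta(f)^*=\mathsf K_\theta(B\bar f).\]
Then $B$ is a unitary operator on $L^2(\cO)$ commuting with $G$. Let $B^{1/2}$ be its square root with argument in $(-\frac\pi2,\frac\pi2]$, and set
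\begin{equation*}
W_\theta=\mathsf K_\theta B^{1/2},\qquad f_1\star_\theta f_2=W_\theta^{-1}\big(W_\theta(f_1)W_\theta(f_2)\big).
\end{equation*}

\begin{theorem}\label{thm-star}
For small integral $\theta$, the map $c_\theta^{-1}W_\theta$ is an equivariant unitary map from $L^2(\cO)$ onto the Hilbert--Schmidt operators on $\cH$, and $W_\theta(\bar f)=W_\theta(f)^*$. Thus $(L^2(\cO),\star_\theta)$ is a complete Hilbert algebra for complex conjugation and the usual scalar product, and $G$ acts on it by automorphisms.

For $f_1,f_2\in\cD(\cO)$, the product $f_1\star_\theta f_2$ has an asymptotic expansion in $L^2(\cO)$, given by an invariant Hermitian formal star-product with commutator $-i\theta\{f_1,f_2\}+O(\theta^2)$. The operator norm of $f_1\star_\theta\cdot\,$ tends to $\|f_1\|_\infty$.
\end{theorem}
\begin{proof}
Since $f\mapsto B\bar f$ is an involution, complex conjugation takes $B$ to $B^{-1}$. So it commutes with the spectral projections of $B$, and it takes $B^{1/2}$ to its inverse. Hence
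\[W_\theta(f)^*=\mathsf K_\theta\big(B(B^{1/2})^{-1}\bar f\big)=W_\theta(\bar f).\]
The first part follows by transporting the Hilbert algebra of Hilbert--Schmidt operators.

By Lemma \ref{lem-kernel} and (C1), we have $Bf\sim R\bar R^{-1}f$ in $L^2$ for $f\in\cD(\cO)$. As $B$ is unitary, this expansion can be iterated, and $\|(B-1)^Nf\|_2=O(\theta^N)$. On the whole unit circle,
\[\Big|z^{1/2}-\sum_{j<N}\binom{1/2}{j}(z-1)^j\Big|\le C_N|z-1|^N.\]
So $B^{1/2}f\sim(R\bar R^{-1})^{1/2}f$. Consequently, in Hilbert--Schmidt norm,
\begin{equation}\label{eq-W}
W_\theta(f)\sim\Op(\widetilde{S'f}),\qquad S'=R^{-1}(R\bar R^{-1})^{1/2}=1+O(\theta),\qquad S'1=1.
\end{equation}
The expansion of the product follows from Proposition \ref{prop-res}, as in Theorem \ref{thm-main}(c), since $c_\theta$ and $c_\theta^{-1}$ are polynomially bounded. The last assertion follows from \eqref{eq-W} and \eqref{eq-norm}.
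\end{proof}

\section{Conclusion}\label{sec-concl}

\subsection{Star-exponential on the orbit}

Because the equivariance is exact, the representation can be recovered from the quantum algebra and the geometric action of $G$ on it.

\begin{theorem}\label{thm-exp}
\begin{itemize}
\item[(a)] Let $\cO$ be any closed orbit and let $\theta$ be small. There is a unique homomorphism $\cE_\theta$ from $G$ to the unitary multipliers of the $C^*$-algebra generated by $\Omega_\theta$ such that $\cE_\theta(g)\Omega_\theta(f)\cE_\theta(g)^{-1}=\Omega_\theta(g\cdot f)$. It is the representation $\pi_\theta$, and for $X\in\g$ and $f\in\cD(\cO)$,
\[\big\|\cE_\theta(e^{\theta X})\,\Omega_\theta(f)-\Omega_\theta(e^{i\lambda_X}f)\big\|=O(\theta).\]
\item[(b)] In the situation of section \ref{sec-principal}, there is a unique homomorphism $\cE_{\star_\theta}$ from $G$ to the unitary elements of $\mathfrak M_{\mathrm b}(L^2(\cO),\star_\theta)$ such that
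\[\cE_{\star_\theta}(g)\star_\theta f\star_\theta\cE_{\star_\theta}(g)^{-1}=g\cdot f.\]
It is strongly continuous, and its left action on $L^2(\cO)$ is a multiple of $\Ind_{P^+}^G\chi_\theta$. For $f\in\cD(\cO)$, we have $\cE_{\star_\theta}(e^{\theta X})\star_\theta f=e^{i\lambda_X}f+O(\theta)$ in $L^2(\cO)$.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorems \ref{thm-main} and \ref{thm-star}, the multiplier algebra is in both cases the algebra of all bounded operators on $\cH$, and $\pi_\theta$ implements the action. Two implementing homomorphisms differ by a character of $G$, and $G$ is perfect. The argument that gave \eqref{eq-duhamel}, applied to $\lambda_X$, yields
\[e^{i\hat X}\Op(\tilde f)\sim\Op\big(e^{i\lambda_X}\tilde f+\theta a_1+\cdots\big),\qquad a_j\in\cD(\g),\]
in Hilbert--Schmidt norm. We conclude with Proposition \ref{prop-res} and with \eqref{eq-expansion} or \eqref{eq-W}.
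\end{proof}

\subsection{Application to hyperboloids and to singular orbits}

For $G=SL_2(\R)$ and $o$ hyperbolic, Theorems \ref{thm-star} and \ref{thm-exp} give a non-formal star-product on the whole one-sheeted hyperboloid. It is invariant under $SL_2(\R)$ itself, and its star-exponential is the principal series. The same holds, with degenerate principal series, for
\[SL_m(\R)/S\big(GL_{m_1}(\R)\times\dots\times GL_{m_r}(\R)\big),\]
for every other hyperbolic orbit, and for every integral closed orbit of a complex semisimple group.

The elliptic orbits $SU(p,q)/S(U(p_1,q_1)\times\dots\times U(p_r,q_r))$ have no invariant real polarization. As soon as some $p_iq_i\ne0$, they have no invariant Riemannian metric either. Theorems \ref{thm-main} and \ref{thm-exp}(a) quantize them equivariantly, and the star-exponential is then a Zuckerman module $A_{\mathfrak q}(\lambda)$.

\end{document}
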